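# Box dimension and Minkowski content of self-projective gaskets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sewell found a formula for the *upper* box dimension of self-projective sets with simplicial holes. For distance-decreasing systems in any dimension, we prove that the box dimension exists and is given by his formula, whatever the shape of the holes. For Zariski dense hyperbolic or parabolic systems we prove the exact asymptotic $\operatorname{vol}(G_\varepsilon)\sim\mathcal M\varepsilon^{d-D}$ with $0<\mathcal M<\infty$. In particular, the Rauzy gasket is Minkowski measurable. We also show that its Hausdorff measure in its own dimension is zero.

## 1. Introduction

Let $\Delta\subset\mathbb R^d$, $d\ge2$, be a compact convex polytope with non-empty interior. Let $T_1,\dots,T_m$ be invertible projective maps sending $\Delta$ into itself. Represent $T_j$ by a matrix $N_j$ acting on vectors $(x,1)$, with $|\det N_j|=1$ and with the last coordinate of $N_j(x,1)$ positive on $\Delta$. For a word $v=j_1\cdots j_n$, write $T_v=T_{j_1}\circ\cdots\circ T_{j_n}$, $N_v=N_{j_1}\cdots N_{j_n}$ and $\Delta_v=T_v\Delta$. The limit set is
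$$G=\bigcap_n\bigcup_{|v|=n}\Delta_v .$$
Its *holes* are the components of $\Delta\setminus G$. We write $\operatorname{in}(\nabla)$ for the inradius of a hole $\nabla$, and $G_\varepsilon$ for the closed Euclidean $\varepsilon$-neighbourhood of $G$.

### Previous results

Sewell [S] assumes that $\Delta$ is a simplex, that the $\Delta_j$ have disjoint interiors, that $\operatorname{vol}G=0$, and that the holes are open simplices. He proves that $\overline{\dim}_BG=d-\tau$, where
$$\tau=\sup\Big\{t\in[0,1]:\ \sum_{\nabla}\operatorname{vol}(\nabla)\operatorname{in}(\nabla)^{-t}<\infty\Big\}.\tag{1}$$
For convex holes he obtains an inequality.

The main example is the Rauzy gasket $\mathcal R$. Jurga [J] and Jiao, Li, Pan and Xu [LPX, JLPX] proved that $\dim_H\mathcal R$ equals the affinity exponent, as part of a dimension theory for Zariski dense systems in the projective plane. With [S], this gives $\dim_B\mathcal R=\dim_H\mathcal R$. De Leo [D] recently proved that this number lies in $(1.6853,1.6854)$. He also bounded the upper box dimension of cut-out gaskets in all dimensions.

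For affine maps, the box dimension is known under a projection condition [F], and under Zariski density with separation [LPZ]. In general it need not exist, even for strongly separated self-affine sets [Ba].

These results determine $\operatorname{vol}(G_\varepsilon)$ at best up to a factor $\varepsilon^{o(1)}$. Exact asymptotics are known for conformal systems, including the Apollonian gasket [KO, KK]. To my knowledge, none was known for the Rauzy gasket, and its critical Hausdorff measure had not been determined.

### New results

We use the following hypotheses.

- **(H1)** The $\Delta_j$ have disjoint interiors and cover $\partial\Delta$, and $H=\Delta\setminus\bigcup_j\Delta_j$ is non-empty.
- **(H2)** For some norm, $\|T_jx-T_jy\|<\|x-y\|$ for all $j$ and all distinct $x,y\in\Delta$.
- **(H3)** For that norm, if $x\in\Delta$ and $\|DT_j(x)\|=1$, then $DT_j(x)$ is an isometry.
- **(Z)** The Zariski closure of the group generated by the $N_j$ contains $SL_{d+1}(\mathbb R)$. Alternatively, the $T_j$ are affine, and the same holds with $SL_d(\mathbb R)$ for their linear parts normalised to determinant $\pm1$.

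Sewell's hypotheses imply (H1). He presupposes a unique attractor without stating a contraction condition; (H2) is the condition we impose. Conditions (H2) and (H3) hold for uniform contractions, and they also allow parabolic fixed points. Throughout, $\tau$ is defined by (1) and $D=d-\tau$.

**Theorem A.** *Assume (H1), (H2) and $\operatorname{vol}G=0$. Then $\dim_BG$ exists and equals $D$. Moreover,*
$$\tau=\sup\Big\{t\in[0,1]:\ \sum_v\|N_v\|^{t-d-1}\|N_v^{-1}\|^{t}<\infty\Big\}.\tag{2}$$

The summand in (2) is the projective singular value function at $d-t$, so $D$ is the affinity exponent. Neither convexity of the holes nor irreducibility is assumed.

**Theorem B.** *Assume (H1)–(H3) and (Z). Then $d-1<D<d$, and there is $\mathcal M\in(0,\infty)$ such that*
$$\operatorname{vol}(G_\varepsilon)\sim\mathcal M\,\varepsilon^{d-D}\qquad(\varepsilon\to0).$$
*If the holes are simplices, then also*
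$$\sum_{\operatorname{in}(\nabla)\le\varepsilon}\operatorname{vol}(\nabla)\sim\mathcal M\prod_{k=1}^d\Big(1-\frac\tau k\Big)\cdot\varepsilon^{\tau}.\tag{3}$$

**Theorem C.** *Assume (H1)–(H3) and (Z). If some $T_u$, $u\neq\emptyset$, has a fixed point in $\Delta$ at which its derivative is an isometry, then $\mathcal H^D(G)=0$.*

**Corollary D.** *Let $D=\dim_H\mathcal R=1.6853\ldots$. There is $\mathcal M\in(0,\infty)$ such that*
$$\operatorname{area}(\mathcal R_\varepsilon)\sim\mathcal M\varepsilon^{2-D},\qquad\sum_{\operatorname{in}(\nabla)\le\varepsilon}\operatorname{area}(\nabla)\sim\frac{D(D-1)}2\,\mathcal M\varepsilon^{2-D}.$$
*Moreover, $\mathcal H^D(\mathcal R)=0$.*

**Methods.** We accelerate the system at parabolic points, as in [MU]. For Theorem B we pull an $\varepsilon$-ball back through the maps, which gives a Markov chain on ellipsoids. Adding directional data to the state goes back to Kesten [K] (see also [GL]), and De Leo [D] uses it for $\mathcal R$. Our eigenfunction comes from Patterson's construction. Our renewal theorem follows the compactness and maximum principle argument of Choquet–Deny and Feller. The only deep input to Theorems A–C is a theorem of Benoist, stated in Section 4.

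**Notation.** We write $|\cdot|$ for the Euclidean norm and $\mathbb B$ for its closed unit ball. Operator norms on $\mathbb R^d$ refer to the norm in (H2). Constants in $\lesssim$ and $\asymp$ never depend on words, points or scales.

## 2. Acceleration and distortion

Assume (H1) and (H2). By compactness, pairs at distance at least $\delta$ are contracted by a fixed factor less than $1$. Hence $\operatorname{diam}\Delta_v\to0$ uniformly as $|v|\to\infty$.

Each point of $\partial\Delta$ is $T_jy$ for some $j$ and some $y\in\partial\Delta$. Thus $\partial\Delta\subset G$, and $\partial\Delta_v\subset G$ for all $v$. The open sets $H_v=T_vH$ partition $\Delta\setminus G$ and have boundaries in $G$. The set $H$ has finitely many components, and its boundary is a finite union of convex polytopes.

For an open set $\Omega$, put $\Omega^\varepsilon=\{y\in\Omega:y+\varepsilon\mathbb B\not\subset\Omega\}$. If $\operatorname{vol}G=0$, then
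$$V(\varepsilon):=\operatorname{vol}(G_\varepsilon\cap\Delta)=\sum_v\operatorname{vol}(H_v^\varepsilon),\qquad\operatorname{vol}(G_\varepsilon)=V(\varepsilon)+O(\varepsilon).\tag{4}$$

### A normal form

Place the origin in $H$. For a linear functional $\lambda$, let $\Pi_\lambda(x)=x/(1+\lambda(x))$. Then
$$D\Pi_\lambda(x)^{-1}y=(1+\lambda(x))(y+\lambda(y)x),\qquad\det D\Pi_\lambda(x)=(1+\lambda(x))^{-d-1}.\tag{5}$$
Let $\ell_v(x)=\ell_v(0)(1+\lambda_v(x))$ be the last coordinate of $N_v(x,1)$. Put
$$x_v=T_v0,\qquad L_v=DT_v(0),\qquad J_v=|\det L_v|,\qquad\kappa_v=\|L_v^{-1}\|\ge1 .$$
Then $T_v=x_v+L_v\Pi_{\lambda_v}$, that is,
$$N_v=\ell_v(0)\begin{pmatrix}I&x_v\\0&1\end{pmatrix}\begin{pmatrix}L_v&0\\0&1\end{pmatrix}\begin{pmatrix}I&0\\\lambda_v&1\end{pmatrix}.$$
Since $1+\lambda_v>0$ on a fixed ball about $0$, we have $|\lambda_v|\lesssim1$. Also $\|L_v\|\le1$. Therefore
$$\|N_v\|\asymp\ell_v(0)=J_v^{-1/(d+1)},\qquad\|N_v\|\,\|N_v^{-1}\|\asymp\kappa_v,\qquad J_v\lesssim\operatorname{vol}H_v.\tag{6}$$

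### Parabolic points

Since $\|DT_j\|\le1$ on $\Delta$, we have $\ell_j^{-d-1}=|\det DT_j|\le1$, with equality exactly where $DT_j$ is an isometry. Call such points *neutral* for $T_j$. If there are any, they form the face of $\Delta$ on which $\ell_j$ is minimal. On this face $T_j$ is affine and preserves distances, so by (H2) the face is a vertex.

Let $\mathcal P$ be the set of $p\in\Delta$ such that $T_up=p$ and $DT_u(p)$ is an isometry for some non-empty word $u$. Such a point is neutral for the last letter of $u$, so it is a vertex.

**Lemma 1.** *For each $p\in\mathcal P$ there are a word $u=u_p$ and a functional $\alpha$, with $\alpha(y)\gtrsim|y|$ on $\Delta-p$, such that*
$$T_u^k(p+y)=p+\Pi_{k\alpha}(y)\qquad(k\ge0).\tag{7}$$
*The words $v$ with $p\in\Delta_v$ are exactly the prefixes of $uuu\cdots$.*

*Proof.* The isometry $DT_u(p)$ maps the tangent cone of $\Delta$ at $p$ into itself. Comparing volumes inside the unit ball shows that it maps the cone onto itself. It therefore permutes the unit vectors along the edges of the cone. Replacing $u$ by a power, we may assume $DT_u(p)=I$. Then $T_u(p+y)=p+\Pi_\alpha(y)$ for some $\alpha$, and (7) follows. By (H2), $\alpha$ is positive on the non-zero vectors of the cone.

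By (7), each $\Delta_{u^k}$ is a neighbourhood of $p$ in $\Delta$. So is $\Delta_v$ for each prefix $v$ of $uuu\cdots$. Cylinders of equal length are convex bodies with disjoint interiors, so no other cylinder contains $p$. ∎

Let $\mathcal B$ consist of the empty word and all words $b$ with $\Delta_b\cap\mathcal P\ne\emptyset$. The accelerated alphabet is
$$\mathcal A=\{bj:\ b\in\mathcal B,\ 1\le j\le m,\ bj\notin\mathcal B\}.$$
Write $\mathcal A^*=\bigcup_{n\ge0}\mathcal A^n$. Every finite word is uniquely $wb$ with $w\in\mathcal A^*$ and $b\in\mathcal B$. Every point of $G$ outside the countable set $\bigcup_wT_w\mathcal P$ has a coding in $\mathcal A^{\mathbb N}$.

Let $\widehat H$ be the closed convex hull of $H$. Put $X_c=\Delta$ for $c\in\mathcal A$, and $X_c=\widehat H$ for $c\in\mathcal B$. For $v=wb$ define the distortion
$$K_v=\max\Big\{\frac{\max_\Delta\ell_w}{\min_\Delta\ell_w},\ \frac{\max_{\widehat H}\ell_v}{\min_{\widehat H}\ell_v}\Big\}.$$
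For $w\in\mathcal A^*$ put $\bar J_w=\max_\Delta|\det DT_w|$ and $\bar\kappa_w=\max_\Delta\|(DT_w)^{-1}\|$. Both are submultiplicative.

**Lemma 2.**

(a) *For $c\in\mathcal A\cup\mathcal B$, the functions $\log\ell_c$ are uniformly Lipschitz on $X_c$. Moreover, $\sum_cJ_c\kappa_c^q<\infty$ for every $q<1$.*

(b) *There is $\theta\in(0,1)$ with $\bar J_w\lesssim\theta^n$ for $w\in\mathcal A^n$. Under (H3), also $\max_\Delta\|DT_w\|\lesssim\theta^n$.*

(c) *For each $\eta>0$ we have $K_v\le C_\eta\kappa_v^\eta$. Under (H3), $K_v\lesssim1$.*

*Proof.* (a) If $\mathcal P=\emptyset$, then $\mathcal A\cup\mathcal B$ is finite. Otherwise $c=u_p^kc'$ for some $p\in\mathcal P$. Here $c'$ is a proper prefix of $u_p$ if $c\in\mathcal B$, and such a prefix followed by one letter if $c\in\mathcal A$.

We claim that $p\notin T_{c'}X_c$. For $c\in\mathcal A$ this holds because $p\notin\Delta_c$. For $c\in\mathcal B$, the set $H_{c'}$ misses the neighbourhood $\Delta_{u_p}$ of $p$. As $p$ is a vertex, it is not in the closed convex hull $T_{c'}\widehat H$ of $H_{c'}$ either.

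There are only finitely many pairs $(p,c')$, so $\alpha(T_{c'}x-p)\asymp1$ on $X_c$. Now (5) and (7) give, on $X_c$,
$$|\det DT_c|\asymp(k+1)^{-d-1},\quad\|DT_c\|\lesssim(k+1)^{-1},\quad\|(DT_c)^{-1}\|\lesssim(k+1)^2,\quad|D\log\ell_c|\lesssim1.\tag{8}$$
Since $d\ge2$, this proves (a).

(b) Let $n_0$ exceed the number of vertices of $\Delta$. It suffices to show that $\sup_{w\in\mathcal A^{n_0}}\bar J_w<1$. By (8), only finitely many of these words have $\bar J_w>1/2$. So if the claim fails, there are $w=a_1\cdots a_{n_0}$ and $x$ with $|\det DT_w(x)|=1$.

Every factor in the chain rule is then an isometry, so all the points $y_i=T_{a_{i+1}\cdots a_{n_0}}x$, $1\le i\le n_0$, are vertices. Two coincide, say $y_i=y_{i'}$ with $i<i'$. Then $y_i\in\mathcal P\cap\Delta_{a_{i+1}}$, which contradicts the definition of $\mathcal A$. Under (H3), the same argument works with the norm in place of the determinant.

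(c) Let $\delta_i=\sup_{w\in\mathcal A^i}\operatorname{diam}\Delta_w$, and let $v=wb$ with $w\in\mathcal A^n$. The identity $\ell_{vv'}=(\ell_v\circ T_{v'})\ell_{v'}$ and (a) give
$$\log K_v\lesssim1+\sum_{i<n}\delta_i.$$
This is $o(n)$, and it is bounded under (H3). Finally, $\kappa_v\ge J_v^{-1/d}\gtrsim\theta^{-n/d}$. ∎

Write $X\approx Y$ if $X/Y$ and $Y/X$ are at most $CK_v^C$ for a fixed $C$.

**Lemma 3.** *Let $\Omega$ be $H$ or a component of $H$. For every word $v$,*
$$\operatorname{vol}(T_v\Omega)\approx J_v,\qquad\operatorname{in}(T_v\Omega)\approx\kappa_v^{-1},\qquad\operatorname{vol}\big((T_v\Omega)^\varepsilon\big)\approx J_v\min(1,\varepsilon\kappa_v).$$
*If $v\in\mathcal A^*$, then also $\bar J_v\approx J_v$ and $\bar\kappa_v\approx\kappa_v$.*

*Proof.* The map $\Pi_{\lambda_v}$ is $CK_v^2$-bi-Lipschitz on $\widehat H$, and on $\Delta$ if $v\in\mathcal A^*$. This gives the last assertion. It also shows that $\Omega'=\Pi_{\lambda_v}\Omega$ contains a ball of radius $\approx1$ and lies in a ball of radius $\approx1$. Since $T_v\Omega=x_v+L_v\Omega'$, the first two estimates follow.

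Let $E=\varepsilon L_v^{-1}\mathbb B$, whose longest semi-axis has length $r\asymp\varepsilon\kappa_v$. Then
$$\operatorname{vol}\big((T_v\Omega)^\varepsilon\big)=J_v\operatorname{vol}\{y\in\Omega':y+E\not\subset\Omega'\}.$$
The last set lies within distance $r$ of $\partial\Omega'$, which gives the upper bound.

For the lower bound, take a ball of radius $\approx1$ in $\Omega'$. Consider the lines parallel to the longest axis of $E$ that meet the concentric ball of half the radius. Each meets $\Omega'$ in a set with a component of length $\approx1$. All points of this component within distance $r$ of an endpoint are counted. Fubini's theorem completes the proof. ∎

## 3. Proof of Theorem A

Let $S(t)=\sum_vJ_v\kappa_v^t$. By (6), $S(0)<\infty$, and $S(t)$ is comparable to the series in (2). By Lemmas 2(c) and 3, the terms of (1) coming from $v$ agree with $J_v\kappa_v^t$ up to factors $C_\eta\kappa_v^{\eta}$, for every $\eta>0$. Hence
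$$\tau=\sup\{t\in[0,1]:S(t)<\infty\},$$
which proves (2).

If $t\geq 0$ and $t+\eta<\tau$, then (4) and Lemma 3 give $V(\varepsilon)\le C_\eta\varepsilon^tS(t+\eta)$. Thus $\overline{\dim}_BG\le d-\tau$.

For the lower bound, we show that a small value of $V$ at one sufficiently fine scale forces the series to converge. Suppose that $0<t<1$ and $\underline{\dim}_BG<d-t$. Then $V(1/R)\le R^{-t}$ for arbitrarily large $R$. For these $R$ and any $\eta>0$, Lemmas 2(c) and 3 give
$$\sum_{w\in\mathcal A^*:\ \bar\kappa_w<R}\bar J_w\bar\kappa_w\le C_\eta R^{1+\eta}V(1/R)\le C_\eta R^{1+\eta-t}.\tag{9}$$

Fix $s\in(0,t)$. Choose $q\in(s,1)$ and $\eta>0$ with $s+1-q+\eta<t$. Let $\mathcal C$ be the set of $w\in\mathcal A^*$ with $\bar\kappa_w\ge R$ whose proper prefixes in $\mathcal A^*$ all have $\bar\kappa<R$. For $w=w'a\in\mathcal C$ with $a\in\mathcal A$,
$$\bar\kappa_w^s\le R^{s-q}\bar\kappa_w^q\le R^{s-q}\,\bar\kappa_{w'}\,\bar\kappa_a^q .$$
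By (9),
$$Q:=\sum_{w\in\mathcal C}\bar J_w\bar\kappa_w^s\le C_\eta R^{s+1-q+\eta-t}\sum_{a\in\mathcal A}\bar J_a\bar\kappa_a^q .$$
The last sum is finite by (8), so we can fix $R$ with $Q<1$.

Every word in $\mathcal A^*$ is a concatenation of words of $\mathcal C$, followed by a word counted in (9). Submultiplicativity gives
$$S(s)\le\frac{C_\eta R^{1+\eta-t}}{1-Q}\sum_{b\in\mathcal B}J_b\kappa_b^s<\infty .$$
Thus $\tau\ge t$. Since $\partial\Delta\subset G$, we know that $\underline{\dim}_BG\ge d-1$. It follows that $\underline{\dim}_BG\ge d-\tau$. ∎

## 4. A Markov chain on ellipsoids

From now on assume (H1)–(H3) and (Z). In Lemma 3, $\approx$ now means $\asymp$.

**Lemma 4.** *We have $\operatorname{vol}G=0$ and $0<\tau<1$. The series $S_*(t)=\sum_{w\in\mathcal A^*}J_w\kappa_w^t$ converges for $t<\tau$ and diverges at $t=\tau$.*

*Proof.* Since $\operatorname{vol}H_w\gtrsim\operatorname{vol}\Delta_w$ for $w\in\mathcal A^*$, the sums $\sum_{w\in\mathcal A^n}\operatorname{vol}\Delta_w$ decay geometrically. So $\operatorname{vol}G=0$.

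For $0\le t<1$, Lemma 2(a) shows that $S(t)$ and $S_*(t)$ converge together. By submultiplicativity, they converge exactly when $\sum_{w\in\mathcal A^n}\bar J_w\bar\kappa_w^t<1$ for some $n$. By dominated convergence this condition is open in $[0,1)$, and it holds at $t=0$. It remains only to prove that $\tau<1$.

Write $\operatorname{per}\Omega=\mathcal H^{d-1}(\partial\Omega)$. On $\Delta$, the map $T_w$ multiplies $\mathcal H^{d-1}$ by at most $CJ_w\kappa_w$. Also, $H_w$ contains an ellipsoid with a hyperplane projection of measure $\gtrsim J_w\kappa_w$. Hence
$$\operatorname{per}\Delta_w\asymp\operatorname{per}H_w\asymp J_w\kappa_w .$$

If $x\in\partial\Delta$ lies in the relative interior of a facet of $\Delta_j$, then $\Delta_j$ is a neighbourhood of $x$ in $\Delta$. So $\partial\Delta\cap\partial H$ is $\mathcal H^{d-1}$-null. The sets $\partial\Delta_a$, $a\in\mathcal A$, cover $(\partial\Delta\cup\partial H)\setminus\mathcal P$. Choose a finite $\mathcal A_0\subset\mathcal A$ for which the uncovered part has measure less than $\delta$. If $\delta$ is small, there is $c>0$ such that for all $w\in\mathcal A^*$,
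$$\sum_{a\in\mathcal A_0}\operatorname{per}\Delta_{wa}\ge\operatorname{per}\Delta_w+\operatorname{per}H_w-C\delta J_w\kappa_w\ge(1+c)\operatorname{per}\Delta_w .$$
Therefore $\sum_{w\in\mathcal A_0^n}J_w\kappa_w\gtrsim(1+c)^n$. Since $\kappa_w\le C^n$ on $\mathcal A_0^n$, the series $S_*(t)$ diverges for some $t<1$. ∎

### The state space

Let $\Lambda$ be the closure of $\{\lambda_w:w\in\mathcal A^*\}$. It is compact, and $1+\lambda\asymp1$ on $\Delta$ for $\lambda\in\Lambda$. A *state* is a pair $z=(\lambda,E)$, where $\lambda\in\Lambda$ and $E\ne\{0\}$ is a linear image of $\mathbb B$, possibly degenerate. The space $Z$ of states has the metric $|\lambda-\lambda'|+d_H(E,E')$, where $d_H$ is Hausdorff distance.

Put $|z|=\max_{y\in E}|y|$, $z_*=(0,\mathbb B)$, and $rz=(\lambda,rE)$ for $r>0$. The set $Z_1=\{|z|=1\}$ is compact. We call $z'$ *$\delta$-close* to $z$ if $|\lambda-\lambda'|\le\delta$ and $d_H(E,E')\le\delta|z|$. *Uniform continuity* on $Z$ always refers to this scale-invariant notion.

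For $w\in\mathcal A^*$ we have $\Pi_\lambda\circ T_w=\Pi_\lambda(x_w)+L_w(\lambda)\Pi_{\lambda\cdot w}$, where
$$L_w(\lambda)=D\Pi_\lambda(x_w)L_w,\qquad\lambda\cdot w=\lambda_w+\frac{\lambda\circ L_w}{1+\lambda(x_w)}.$$
Since $\lambda_{w'}\cdot w=\lambda_{w'w}$, the set $\Lambda$ is invariant. Define
$$z\cdot w=(\lambda\cdot w,\ L_w(\lambda)^{-1}E),\qquad J_w(z)=|\det L_w(\lambda)|.$$
This is a continuous right action that commutes with dilations, and $J_{ww'}(z)=J_w(z)J_{w'}(z\cdot w)$. By (5) and Lemma 2,
$$J_w(z)\asymp J_w,\qquad\theta^{-n}|z|\lesssim|z\cdot w|\lesssim\kappa_w|z|\qquad(w\in\mathcal A^n).\tag{10}$$
If $z'$ is $\delta$-close to $z$ and $\delta\le1/2$, the same formulas give
$$\begin{gathered}|J_w(z)-J_w(z')|\lesssim\delta J_w,\qquad|\lambda\cdot w-\lambda'\cdot w|\lesssim\delta,\\ d_H\big(L_w(\lambda)^{-1}E,\ L_w(\lambda')^{-1}E'\big)\lesssim\delta\kappa_w|z|.\end{gathered}\tag{11}$$

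The action has a linear description. Identify $z$ with the pair $(\ell,\widetilde E)$, where
$$\ell(y,s)=\lambda(y)+s,\qquad\widetilde E=\{(y,-\lambda(y)):y\in E\}\subset\ker\ell\subset\mathbb R^{d+1}.$$
Let $o=(0,1)\in\mathbb R^{d+1}$. Writing the factorisation of $\Pi_\lambda\circ T_w$ in matrices gives
$$(\ell,\widetilde E)\cdot w=\Big(\frac{\ell\circ N_w}{\ell(N_wo)},\ \ell(N_wo)\,N_w^{-1}\widetilde E\Big).\tag{12}$$

### Consequences of Zariski density

Call $g\in SL_n(\mathbb R)$ *loxodromic* if its eigenvalues have distinct moduli. Let $\operatorname{Jor}(g)$ be the decreasing list of the logarithms of these moduli.

**Benoist's theorem** ([Be]; [BQ, Theorem 7.4]). *Let $\Gamma$ be a Zariski dense subsemigroup of $SL_n(\mathbb R)$, $n\geq2$. The vectors $\operatorname{Jor}(gg')-\operatorname{Jor}(g)-\operatorname{Jor}(g')$, with $g,g',gg'$ loxodromic elements of $\Gamma$, generate a dense subgroup of $\{x\in\mathbb R^n:\sum x_i=0\}$.*

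Let $\mathcal V=\mathbb R^{d+1}$ in the first case of (Z), and $\mathcal V=\mathbb R^d\times\{0\}$ in the affine case. Call $\gamma\in\mathcal A^*$ *good* if $N_\gamma$ has simple positive eigenvalues $\beta_+>\beta_-$, and all its other eigenvalues have modulus strictly between them. Put $\rho_\gamma=\beta_+/\beta_-$.

**Lemma 5.**

(a) *For every state, the sets $N_w^{-1}\widetilde E$, $w\in\mathcal A^*$, span $\mathcal V$.*

(b) *The numbers $\log\rho_\gamma$, with $\gamma$ good, generate a dense subgroup of $\mathbb R$.*

*Proof.* We first show that (Z) passes to the accelerated system. In the affine case $\mathcal P=\emptyset$, so there is nothing to prove. In the other case, the Zariski closure of $\{N_w:w\in\mathcal A^*\}$ is a group. Let $p\in\mathcal P$, and let $j$ differ from the first letter of $u_p$. Then $u_p^kj\in\mathcal A$ for all large $k$, so this group contains $N_{u_p}$. Every word is $wb$ with $b\in\mathcal B$, so the group has finite index in the original Zariski closure. It therefore contains $SL_{d+1}(\mathbb R)$.

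The span in (a) is a non-zero invariant subspace of $\mathcal V$, so it equals $\mathcal V$.

For (b), apply Benoist's theorem to the matrices of determinant $+1$, or to the normalised linear parts of determinant $+1$. If such a matrix is loxodromic, the square of its word $\gamma$ is good. In the first case, $\log\rho_{\gamma^2}$ is twice the difference between the extreme coordinates of $\operatorname{Jor}$. In the affine case it is $-2$ times the last coordinate, minus $\frac2d\log J_\gamma$. This last term is additive in $\gamma$, so it cancels in Benoist's differences. In both cases (b) follows. ∎

**Lemma 6.** *There is a continuous $h:Z\to(0,\infty)$ with $h(z_*)=1$, $h(rz)=r^\tau h(z)$, and*
$$h(z)=\sum_{a\in\mathcal A}J_a(z)h(z\cdot a).\tag{13}$$
*In particular, $h(z)\asymp|z|^\tau$.*

*Proof.* For $\tau/2\le t<\tau$ put
$$h_t(z)=\frac1{C_t}\sum_{w\in\mathcal A^*}J_w(z)|z\cdot w|^t,$$
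with $C_t$ chosen so that $h_t(z_*)=1$. By Lemma 4, $C_t\asymp S_*(t)\to\infty$ as $t\uparrow\tau$. By (10) and (11), the $h_t$ are uniformly bounded and uniformly Hölder on $Z_1$. Take a locally uniform limit $h$ along a sequence $t_k\uparrow\tau$. We have
$$h_t(z)=|z|^t/C_t+\sum_aJ_a(z)h_t(z\cdot a).$$
Since $\sum_aJ_a\kappa_a^\tau<\infty$, dominated convergence gives (13).

To prove positivity, let $W$ be the set of $(y,s)\in\mathbb R^{d+1}$ such that
$$\frac1{C_{t_k}}\sum_{w\in\mathcal A^*}J_w\,|L_w^{-1}(y-sx_w)|^{t_k}\longrightarrow0 .$$
As $t_k<1$, this is a linear subspace. By (5), $h(z)=0$ implies $\widetilde E\subset W$. By (13), it also implies $h(z\cdot w)=0$ for every $w$. Then (12) and Lemma 5(a) give $\mathcal V\subset W$. Summing over the standard basis of $\mathbb R^d\times\{0\}$, we obtain $h_{t_k}(z_*)\to0$. This is a contradiction. ∎

Let $(z_n)$ be the Markov chain that moves from $z$ to $z\cdot a$ with probability
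$$p_a(z)=\frac{J_a(z)h(z\cdot a)}{h(z)} .$$
These probabilities are positive, continuous and invariant under dilation, and $p_a\lesssim J_a\kappa_a^\tau$. Write $Pf(z)=\sum_ap_a(z)f(z\cdot a)$.

## 5. A renewal theorem

**Lemma 7.** *There is $\zeta_0\in Z_1$ with the following property. Given $z\in Z$ and $\delta>0$, for every sufficiently large $r$ some $z\cdot w$ is $\delta$-close to $e^r\zeta_0$.*

*Proof.* Let $\gamma$ be good. Then $\beta_+^{-n}N_\gamma^n\to\pi_+$ and $\beta_-^nN_\gamma^{-n}\to\pi_-$, where $\pi_\pm$ are rank-one projections. By (6), $\ell(N_\gamma^no)\asymp\|N_\gamma^n\|$, so $\ell(\pi_+o)\asymp1$. By (12),
$$\rho_\gamma^{-n}(z\cdot\gamma^n)\longrightarrow\Big(\frac{\ell\circ\pi_+}{\ell(\pi_+o)},\ \ell(\pi_+o)\,\pi_-\widetilde E\Big),$$
locally uniformly on the open set $O_\gamma=\{z:\pi_-\widetilde E\ne\{0\}\}$. Since $\pi_\pm$ have rank one, the limit is a dilate of a state $\zeta_\gamma\in Z_1$ that depends only on $\gamma$. The projection $\pi_-$ does not vanish on $\mathcal V$, so by Lemma 5(a) every orbit meets $O_\gamma$.

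Fix a good word $\gamma_0$ and put $\zeta_0=\zeta_{\gamma_0}$. By Lemma 5(b), there are good words $\gamma_1,\dots,\gamma_k$ such that finitely many integer combinations of the $\log\rho_{\gamma_i}$ are $\delta$-dense in $[0,\log\rho_{\gamma_0}]$. Put $\gamma_{k+1}=\gamma_0$. For every $n_0$, the sums $\sum_{i\le k+1}n_i\log\rho_{\gamma_i}$ with all $n_i\ge n_0$ are then $\delta$-dense in a half-line.

Choose $w_i\in\mathcal A^*$ with $z\cdot w_1\in O_{\gamma_1}$ and $\zeta_{\gamma_i}\cdot w_{i+1}\in O_{\gamma_{i+1}}$. By induction, there is $c>0$ such that, as $\min_in_i\to\infty$,
$$\Big(\prod_i\rho_{\gamma_i}^{-n_i}\Big)\big(z\cdot w_1\gamma_1^{n_1}\cdots w_{k+1}\gamma_{k+1}^{n_{k+1}}\big)\longrightarrow c\,\zeta_0.$$
For small $\delta$ this proves the lemma with $3\delta$ in place of $\delta$, which suffices. ∎

**Lemma 8.** *A bounded, uniformly continuous function $\omega:Z\to\mathbb R$ with $P\omega=\omega$ is constant.*

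*Proof.* Fix $r>0$ and let $M=\sup_z\,[\omega(e^rz)-\omega(z)]$. Choose a maximising sequence $e^{s_k}\zeta_k$ with $\zeta_k\in Z_1$ and $\zeta_k\to\zeta$. By Arzelà–Ascoli, we may assume that $\omega(e^{s_k}\,\cdot)$ converges locally uniformly to some $\widetilde\omega$. This limit is bounded, uniformly continuous and $P$-invariant.

The $P$-invariant function $\widetilde\omega(e^rz)-\widetilde\omega(z)$ attains its maximum $M$ at $\zeta$. Since all $p_a$ are positive, it equals $M$ at every $\zeta\cdot w$. By Lemma 7,
$$\widetilde\omega(e^{s+r}\zeta_0)-\widetilde\omega(e^s\zeta_0)\to M\qquad(s\to\infty).$$
Boundedness forces $M=0$. Applying this also to $-\omega$ shows that $\omega$ is invariant under dilations.

Hence $\omega$ attains its maximum, and it does so along a whole orbit. Lemma 7 gives $\max\omega=\omega(\zeta_0)$. In the same way, $\min\omega=\omega(\zeta_0)$. ∎

For $\zeta\in Z_1$ write $\zeta\cdot a=e^{X(\zeta,a)}\zeta_a$ with $\zeta_a\in Z_1$. The induced chain on the compact space $Z_1$ is Feller, so it has a stationary probability measure $\nu$. Put
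$$\chi=\int\sum_ap_a(\zeta)X(\zeta,a)\,d\nu(\zeta).$$
We have $p_a|X|\lesssim J_a\kappa_a^\tau(1+\log\kappa_a)$, which is summable by Lemma 2(a). Stationarity and (10) give $n\chi\ge n\log(1/\theta)-C$ for all $n$. Hence $0<\chi<\infty$.

For $f:Z\to\mathbb R$ define
$$\|f\|_*=\sum_{k\in\mathbb Z}\ \sup_{e^k\le|z|\le e^{k+1}}|f(z)|,\qquad Uf=\sum_{n\ge0}P^nf.$$
Explicitly,
$$h(z)\,Uf(z)=\sum_{w\in\mathcal A^*}J_w(z)\,(hf)(z\cdot w).\tag{14}$$

**Proposition 9.** *If $f$ is continuous and $\|f\|_*<\infty$, then*
$$\lim_{|z|\to0}Uf(z)=\frac1\chi\int_{Z_1}\int_{\mathbb R}f(e^r\zeta)\,dr\,d\nu(\zeta).$$

*Proof.* **Step 1: boundedness.** By (10), $|z_{n+i}|\gtrsim\theta^{-i}|z_n|$. So each trajectory visits each set $\{e^k\le|z|\le e^{k+1}\}$ a bounded number of times, and
$$\sup|Uf|\lesssim\|f\|_* .\tag{15}$$
Since $0<\tau<1$, this applies to the function $\min(1,|z|)/h(z)$. Evaluating (14) at $\varepsilon z_*$ gives
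$$\sum_{w\in\mathcal A^*}J_w\min(1,\varepsilon\kappa_w)\lesssim\varepsilon^\tau\qquad(\varepsilon>0).\tag{16}$$
By (15) and approximation, we may assume that $F=hf$ is Lipschitz with compact support in $Z$. Put $\varphi=Uf$.

**Step 2: uniform continuity.** Let $z'$ be $\delta$-close to $z$, with $\delta\le1/2$. The terms of (14) indexed by $w$ vanish at both $z$ and $z'$ unless $\kappa_w|z|\gtrsim1$. In that case, by (11), they differ by at most a constant times
$$\delta J_w+J_w\min(1,\delta+\delta\kappa_w|z|)\lesssim J_w\min(1,\delta\kappa_w|z|).$$
The constants here depend on $F$. By (16),
$$|h(z)\varphi(z)-h(z')\varphi(z')|\lesssim\delta^\tau|z|^\tau .$$
As $\varphi$ is bounded and $h$ is continuous, positive and homogeneous, $\varphi$ is uniformly continuous.

**Step 3: the limit.** Let $r_k\to-\infty$. Along a subsequence, $\varphi(e^{r_k}\,\cdot)$ converges locally uniformly. Since $\varphi-P\varphi=f$ has compact support, the limit is $P$-invariant. By Lemma 8 it is a constant $c$.

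By (10), $\varphi(z)=0$ for large $|z|$. Integrate $f=\varphi-P\varphi$ over $\{e^r\zeta:r\ge r_k\}$ against $dr\,d\nu$. Stationarity of $\nu$ gives
$$\int\!\!\int_{r_k}^\infty f(e^r\zeta)\,dr\,d\nu=\int\sum_ap_a(\zeta)\int_0^{X(\zeta,a)}\varphi(e^{r_k+r}\zeta_a)\,dr\,d\nu(\zeta).$$
By dominated convergence the right side tends to $c\chi$. So $c$ has the stated value, whichever subsequence was taken. ∎

## 6. Proof of Theorem B

For $z=(\lambda,E)$ define
$$g(z)=\sum_{b\in\mathcal B}\operatorname{vol}\{y\in\Pi_\lambda H_b:\ y+E\not\subset\Pi_\lambda H_b\}.$$
This is positive, because $E$ contains a non-trivial segment.

It is also continuous. The set in the $b$-th term is $\Pi_\lambda H_b\cap\bigcup_Y(\Pi_\lambda Y+E)$, where $Y$ runs over finitely many convex polytopes that make up $\partial H_b$. Indicators of compact convex sets vary continuously in $L^1$ with Hausdorff distance, so each term is continuous. The terms are $O(\operatorname{vol}H_b)$, so the series converges uniformly.

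Fix $q\in(\tau,1)$. The maps $\Pi_\lambda$ are uniformly bi-Lipschitz on $\Delta$, so Lemmas 3 and 2(a) give
$$g(z)\lesssim\sum_bJ_b\min(1,\kappa_b|z|)\lesssim\min(1,|z|^q).$$
Hence $\|g/h\|_*<\infty$.

Now $H_{wb}=x_w+L_w\Pi_{\lambda_w}H_b$ and $(\varepsilon z_*)\cdot w=(\lambda_w,\varepsilon L_w^{-1}\mathbb B)$. So (4) and (14) give the exact identity
$$V(\varepsilon)=\sum_{w\in\mathcal A^*}J_w\,g\big((\varepsilon z_*)\cdot w\big)=\varepsilon^\tau\,U(g/h)(\varepsilon z_*).$$
By Proposition 9,
$$\varepsilon^{-\tau}V(\varepsilon)\longrightarrow\mathcal M:=\frac1\chi\int_{Z_1}\int_{\mathbb R}\frac{g(e^r\zeta)}{h(e^r\zeta)}\,dr\,d\nu(\zeta)\in(0,\infty).$$
Since $\tau<1$, the term $O(\varepsilon)$ in (4) is negligible. This proves the first assertion.

Suppose now that the holes are simplices, with volumes $v_n$ and inradii $r_n$. Removing the inner $\varepsilon$-neighbourhood of a simplex leaves a homothetic copy of it. Thus, as in [S],
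$$V(\varepsilon)=\operatorname{vol}\Delta-\sum_nv_n(1-\varepsilon/r_n)_+^d .$$
For $1\le k\le d$ put
$$F_k(\varepsilon)=\sum_{r_n>\varepsilon}v_nr_n^{-k}(1-\varepsilon/r_n)^{d-k}.$$
These are finite sums, non-increasing in $\varepsilon$. Taking right derivatives, we have $V'=d\,F_1$, and $F_k'=-(d-k)F_{k+1}$ for $k<d$.

If a convex or concave function is asymptotic to $C\varepsilon^\beta$ at $0$, with $C\beta\ne0$, then its right derivative is asymptotic to $C\beta\varepsilon^{\beta-1}$. This follows by comparison with difference quotients between $\varepsilon$ and $(1\pm\delta)\varepsilon$. Applying it $d$ times gives
$$F_d(\varepsilon)\sim\mathcal M\,\frac{\tau(1-\tau)\cdots(d-1-\tau)}{d!}\,\varepsilon^{\tau-d}.$$
Finally,
$$\sum_{r_n\le\varepsilon}v_n=d\int_0^\varepsilon r^{d-1}F_d(r)\,dr-\varepsilon^dF_d(\varepsilon),$$
and (3) follows. ∎

## 7. Proof of Theorem C

The idea is that a parabolic point carries too much mass for its size, as in Sullivan's work on Kleinian groups with cusps [Su].

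Let $\mu$ be the law on $\mathcal A^{\mathbb N}$ of the letters chosen by the chain started at $z_*$. On cylinders,
$$\mu[w]=J_wh(z_*\cdot w)\asymp J_w\kappa_w^\tau .$$
If $Y\subset\Delta$ has diameter at most $r$, then $T_wY$ lies in a translate of $CrL_w\mathbb B$. This ellipsoid is covered by $O(J_w\kappa_w^d)$ cubes of side $r/\kappa_w$. So the Hausdorff content satisfies
$$\mathcal H^D_\infty(T_wY)\lesssim r^D\mu[w].\tag{17}$$

Take $p\in\mathcal P$, with $u$ and $\alpha$ as in Lemma 1. Let $j$ differ from the first letter of $u$, so that $a_k=u^kj\in\mathcal A$ for large $k$. Put $y_0=x_j-p\ne0$. By (5) and (7), $x_{a_k}\to p$ and
$$k^{-2}L_{a_k}^{-1}y\to\alpha(y_0)\,\alpha(y)\,L_j^{-1}y_0 .$$
Hence, uniformly on compact subsets of $Z$,
$$k^{-2}|z\cdot a_k|\to\psi(z):=c_0\,(1+\lambda(p))\max_{(y,s)\in\widetilde E}|\alpha(y-sp)|,$$
where $c_0>0$. By Lemma 5(a), every orbit meets the open set $\{\psi>0\}$. By compactness of $Z_1$, there is a finite set of words $v\in\mathcal A^*$ such that each state $z$ satisfies $\psi(z\cdot v)\gtrsim|z|$ for one of them.

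Given $w\in\mathcal A^*$, choose such a $v$ for $z=z_*\cdot w$. By (8) and Lemma 6,
$$\mu[wva_k]\gtrsim k^{2\tau-d-1}\mu[w]\qquad(k\ge k_0),$$
with $k_0$ independent of $w$. Fix $n\ge k_0$ and put $B_w=\bigcup_{k\ge n}[wva_k]$. Then
$$\mu(B_w)\ge c\,n^{2\tau-d}\mu[w].\tag{18}$$
The points coded by $B_w$ lie in $T_w\Delta_{vu^n}$, and $\operatorname{diam}\Delta_{vu^n}\lesssim1/n$ by (7). By (17) and (18), their Hausdorff content is
$$\lesssim n^{\tau-d}\mu[w]\lesssim n^{-\tau}\mu(B_w).$$
All these constants are independent of $n$ and $w$.

The set $[w]\setminus B_w$ is a countable disjoint union of cylinders. Start from the empty word and repeat the construction in every remaining cylinder, for $i$ rounds. The removed sets are disjoint, so their total mass is at most $1$. By (18), the remaining cylinders have total mass at most $(1-cn^{2\tau-d})^i$. Cover them using (17) with $Y=\Delta$. Only countably many points of $G$ have no coding, so
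$$\mathcal H^D_\infty(G)\lesssim n^{-\tau}+(1-cn^{2\tau-d})^i .$$
Let $i\to\infty$ and then $n\to\infty$. The content is zero, and hence $\mathcal H^D(G)=0$. ∎

## 8. The Rauzy gasket

*Proof of Corollary D.* We work in barycentric coordinates. Let $f_j(x)=\sum_{i\ne j}x_i$. The Rauzy matrices are $N_j=I+X_j$, where $X_j=e_jf_j$ and $j=1,2,3$.

**(H1).** We have $\Delta_j=\{x_j\ge1/2\}$, and $H$ is the open middle triangle.

**(H2) and (H3).** On the plane $\{\sum y_i=0\}$ use the norm $\max_i|y_i|$. The extreme points of its unit ball are the vectors $e_i-e_j$. With $\sigma=x_2+x_3$ we have $T_1x=(1,x_2,x_3)/(1+\sigma)$, and
$$DT_1(x)(e_2-e_3)=\frac{e_2-e_3}{1+\sigma},\qquad DT_1(x)(e_2-e_1)=\frac{(-1,\ 1+x_3,\ -x_3)}{(1+\sigma)^2}.$$
The formula for $e_3-e_1$ is symmetric. So $\|DT_1(x)\|=1/(1+\sigma)$. This is less than $1$ except at the fixed point $e_1$, where $DT_1$ is the identity. By symmetry, (H2), (H3) and the extra hypothesis of Theorem C all hold.

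**(Z).** Since $N_j^n=I+nX_j$, the Lie algebra of the Zariski closure contains each $X_j$. For $\{i,j,k\}=\{1,2,3\}$,
$$[X_i,X_j]=e_if_j-e_jf_i,\qquad[X_k,[X_i,X_j]]=(e_kf_j+e_jf_k)-(e_kf_i+e_if_k).$$
The nine matrices $e_if_j$ are linearly independent. So the $X_j$ and these brackets span a space of dimension $3+3+2=8$, which is $\mathfrak{sl}_3(\mathbb R)$.

Theorems A–C therefore apply. By (2), $D$ is the affinity exponent. This equals $\dim_H\mathcal R$ by [J, JLPX], and the numerical value is from [D]. Finally, $(1-\tau)(1-\tau/2)=D(D-1)/2$. ∎
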